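# Unique Geometries for Continuous Distributions of Topological Defects: The Nonlinear Problem Without Circular Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho, Garcia and Furtado studied circular Gaussian, exponential and power-law distributions of disclinations through a Poisson equation for the conformal factor. If the density is counted per unit proper area, Einstein's equation is instead a Liouville equation, and one density can generate several geometries with the same deficit angle. We prove that the geometry exists and is unique for non-circular extensions of all three families. For densities of Gaussian type no symmetry is needed: if the Hessian of minus their logarithm lies between $\kappa$ and $\Lambda$, uniqueness holds for total curvature below $4\pi\kappa/\Lambda$. For a log-concave class with a single mirror line, which includes a uniform density on any mirror-symmetric convex cross-section, and for anisotropic power laws, it holds on the whole range of existence. We also obtain the exact metrics of the circular Gaussian and exponential defects as series that converge on the entire plane.

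## I. Introduction

A disclination in an ordered medium curves the effective metric of that medium. In the theory of Katanaev and Volovich [1], an ideal disclination produces a cone, just as a point mass does in (2+1)-dimensional gravity [2]. Real defect cores have a finite size and are seldom circular. It is therefore important to know whether an extended distribution of defects determines its geometry.

Carvalho, Garcia and Furtado [3] considered circular Gaussian, exponential and power-law densities $\lambda$ in the equation $\Delta\Omega=-\lambda$ for the conformal factor. A circular Yukawa profile was treated later [4]. This equation is exact if $\lambda$ is counted per unit coordinate area. If $\lambda$ is the tensor component $8\pi GT_{zz}$, it is counted per unit proper area, and the equation becomes $\Delta\Omega=-\lambda e^{2\Omega}$.

Existence for this equation is classical [5–7]. For negative $\lambda$, uniqueness follows from ordinary convexity [7]. For positive $\lambda$ that convexity is lost, and the uniqueness theorems known to us are of two kinds. The first assumes a circular density [8–10]. The second allows general shapes but limits the total mass of the positive part of $-\Delta\log\lambda$ [11, 12]. That mass is infinite for every smooth positive profile with Gaussian or exponential decay. Ataei, who proves a general theorem of the first kind, lists as an open problem the search for general conditions that imply uniqueness [9].

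We give three such conditions, one for each family of Ref. [3]. The exponential and power-law classes are handled by an interpolation along which the free energy is convex. It combines the height function of Delgadino, Yan and Yao [13] with a form of the one-dimensional argument of Calvez and Carrillo [10]. The Gaussian class is handled by an identity for the second variation, suggested by the flat connection on configurations of cone points [14].

Section II states the theorem and establishes existence. Sections III, IV and V prove uniqueness for the exponential, Gaussian and power-law classes. Section VI contains our conclusions.

## II. Geometric Theory of Defects with Prescribed Proper Density

Parallel disclination lines are described by the metric
$$ds^2=e^{2\Omega(x,y)}(dx^2+dy^2)+dz^2 .$$
The cross-section has Gaussian curvature $K=-e^{-2\Omega}\Delta\Omega$, and the only nonzero component of the Einstein tensor is $G_{zz}=-K$. The equation $G_{\alpha\beta}=-8\pi GT_{\alpha\beta}$ thus reads
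$$\Delta\Omega=-\lambda e^{2\Omega},\qquad \lambda=8\pi GT_{zz}. \tag{2.1}$$

We write $w=x+iy$, $\langle w\rangle=1+|w|$ and $\lambda=e^{-V}$. The density is a given function of $w$, not almost everywhere zero, with
$$0\le\lambda\le C\langle w\rangle^{-p},\qquad p>0. \tag{2.2}$$
Solutions are continuous and satisfy (2.1) as distributions. We put
$$\mu=\lambda e^{2\Omega},\qquad \delta=\int\mu=\int K\,dA,\qquad \beta=\delta/\pi,\qquad \rho=\mu/\delta .$$
A solution is *normal* if $\delta<\infty$ and
$$\Omega(w)=\frac1{2\pi}\int\log\frac{\langle w'\rangle}{|w-w'|}\,\mu(w')\,d^2w'+\text{const}. \tag{2.3}$$

By Huber's theorems [15], a complete conformal metric of nonnegative curvature on the plane is normal and has $\delta\le2\pi$. Conversely, (2.3) gives $e^{2\Omega}\ge c\langle w\rangle^{-\beta}$, so a normal solution with $\delta\le2\pi$ is complete. The complete geometries are therefore exactly the normal solutions with $\delta\le 2\pi$.

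**Theorem.** *Equation (2.1) has exactly one normal solution of total curvature $\delta$ in each of the following cases.*

**(E)** *$V:\mathbb R^2\to(-\infty,\infty]$ is convex, $0<\int\lambda<\infty$, $V(x,-y)=V(x,y)\ge V(0,y)$ for all $x,y$, and $0<\delta<4\pi$.*

**(G)** *$V$ is smooth, $\kappa I\le\nabla^2V\le\Lambda I$ with $\kappa>0$, and $0<\delta<4\pi\kappa/\Lambda$.*

**(P)** *$V$ is a continuous function of $(|x|,|y|)$, nondecreasing in each argument, $V(e^s,e^t)$ is convex in $(s,t)$, (2.2) holds, and $\max\{0,2\pi(2-p)\}<\delta<4\pi$.*

*If also $\delta\le2\pi$, this solution is the only complete geometry with density $\lambda$ and total curvature $\delta$.*

An integrable log-concave function decays exponentially, so any $p$ is allowed in (E) and (G). In all three cases we may thus assume
$$0<\beta<4,\qquad \beta>4-2p, \tag{2.4}$$
which implies $m:=p+\beta>2$.

### A. Asymptotic form and existence

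The two lemmas of this subsection are standard [5–7, 16]. We include proofs because $\lambda$ may be discontinuous. Let $U_\nu=\log|\cdot|*\nu$ and $U=U_\rho$.

**Lemma 1.** *If $p+\beta>2$, a normal solution satisfies $2\Omega=-\beta U+\mathrm{const}$, and $U=\log|w|+o(1)$ at infinity. In particular, for a constant $Z$,*
$$\rho=\lambda e^{-\beta U}/Z,\qquad c\,\lambda\langle w\rangle^{-\beta}\le\rho\le C\lambda\langle w\rangle^{-\beta}. \tag{2.5}$$

*Proof.* Take $0<\epsilon<\min\{\beta,\frac12,\frac{m-2}2\}$. Write $\mu=\mu_1+\pi\epsilon\nu$, where $\mu_1\ge0$ is bounded with compact support and $\nu$ is a probability density. Jensen's inequality in (2.3) gives $\mu\le C\langle w\rangle^{\epsilon-m}H^\epsilon$, where
$$H(w)=\int\frac{\langle w'\rangle\,\nu(w')}{|w-w'|}d^2w'\le1+\langle w\rangle\int\frac{\nu(w')}{|w-w'|}d^2w' .$$
By Fubini's theorem $\langle w\rangle^{-3}H$ is integrable, so $\mu\in L^{1/\epsilon}$. Since $1/\epsilon>2$, the last integral is bounded. Hence $\mu\le C\langle w\rangle^{2\epsilon-m}$ with $m-2\epsilon>2$. For a probability density with this decay, the logarithmic potential is continuous and equals $\log|w|+o(1)$. ∎

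For $\delta<2\pi$ the far field is thus a cone of deficit angle $\delta$, and for $\delta=2\pi$ it is a cylinder. The limit $\Omega\to0$ imposed in Ref. [3] cannot occur for a regular solution of either equation, because a superharmonic function on the plane that is bounded below is constant.

Project the plane stereographically onto $S^2$, and put $\tilde\lambda=\lambda(1+|w|^2)^{2-\beta/2}$. On functions $\psi\in H^1(S^2)$ of mean zero, define
$$J(\psi)=\frac1{4\pi\beta}\int_{S^2}|\nabla\psi|^2-\log\int_{S^2}\tilde\lambda e^\psi .$$

**Lemma 2.** *Under (2.4), $J$ attains its minimum and satisfies the Palais–Smale condition. Its critical points correspond one-to-one to the normal solutions of total curvature $\pi\beta$. At a critical point,*
$$J''(\phi,\phi)=\frac1{2\pi\beta}\int|\nabla\phi|^2-\operatorname{Var}_\rho\phi . \tag{2.6}$$

*Proof.* Let $d_\infty$ be the distance to the point at infinity. Then $\tilde\lambda\le Cd_\infty^{2\gamma}$ with $\gamma=(m-4)/2>-1$. Troyanov's inequality [6] states that
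$$\log\int_{S^2} d_\infty^{2\gamma}e^\psi\le\frac1{4b}\int_{S^2}|\nabla\psi|^2+C_b,\qquad 0<b<4\pi\min\{1,1+\gamma\}.$$
By (2.4) we can choose $b>\pi\beta$, so $J$ is coercive. Moreover, $\tilde\lambda\in L^q$ for some $q>1$, and $\psi\mapsto e^\psi$ is compact into every $L^{q'}$ with $q'<\infty$. The second term of $J$ is therefore smooth and weakly continuous, with compact gradient. This proves the first assertion.

A critical point is continuous, and
$$2\Omega=\psi-\tfrac\beta2\log(1+|w|^2)+\text{const}$$
solves (2.1) with $\delta=\pi\beta$ for exactly one value of the constant. This solution is normal, since $2\Omega+\beta U$ is bounded and harmonic. Conversely, by Lemma 1 a normal solution gives a bounded $\psi$, whose singularity at infinity is removable. Differentiating $J$ twice gives (2.6). ∎

**Remark on the need for a hypothesis.** Fix $0<\delta<4\pi$, and let $\lambda$ be the indicator function of two unit discs at distance $R$. If the normal solution were unique, it would minimize $J$ and put half of $\rho$ on each disc. There is a function $\phi$ equal to $1$ on one disc and $-1$ on the other, with Dirichlet integral $O(1/\log R)$. For large $R$ it makes (2.6) negative. Uniqueness can therefore fail at every deficit angle.

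### B. The free energy

For a probability density $\tilde\rho$ and a density $\nu$ of total mass zero, define
$$F(\tilde\rho)=\int\tilde\rho\log\tilde\rho+\int V\tilde\rho+\frac\beta2\int U_{\tilde\rho}\,\tilde\rho,\qquad \mathcal E(\nu)=-\int U_\nu\,\nu=\frac1{2\pi}\int|\nabla U_\nu|^2 .$$
Suppose that $\rho$ satisfies (2.5), that $\tilde\rho\le C\langle w\rangle^{-m}$, and that $\int V\tilde\rho<\infty$. Substituting $V=-\log\rho-\beta U-\log Z$ gives
$$F(\tilde\rho)-F(\rho)=\int\tilde\rho\log\frac{\tilde\rho}{\rho}-\frac\beta2\,\mathcal E(\tilde\rho-\rho). \tag{2.7}$$
The first term on the right is nonnegative by Jensen's inequality.

## III. Solution of the Liouville Equation with an Exponentially Decreasing Source of Convex Shape

We begin with class (E). Let $B$ be any convex body symmetric about the $x$ axis, such as an isosceles triangle, a half-disc or an egg shape. Place a longest chord perpendicular to that axis on the line $x=0$. The class then contains the uniform density on $B$ and the profiles $\lambda_0\exp(-\|w\|_B^n)$ with $n\ge1$, where $\|\cdot\|_B$ is the gauge of $B$.

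In class (E), $\lambda$ does not increase when a point moves perpendicularly away from either axis. We first pass the mirror symmetry to the solution, using moving planes in integral form [17].

**Lemma 3.** *Every normal solution is even in $y$ and nonincreasing in $|y|$.*

*Proof.* For $t\ge0$, let $w^t$ be the reflection of $w$ in the line $y=t$. On $\Sigma_t=\{y>t\}$ put $\omega_t(w)=\Omega(w^t)-\Omega(w)$, which is bounded by Lemma 1. From (2.3),
$$\omega_t(w)=\int_{\Sigma_t}G_t(w,w')\,[\mu(w'^{\,t})-\mu(w')]\,d^2w',\qquad G_t=\frac1{4\pi}\log\Big(1+\frac{4(y-t)(y'-t)}{|w-w'|^2}\Big).$$
Since $\lambda(w^t)\ge\lambda(w)$, the bracket is at least $2\mu\omega_t$. On $N_t=\{\omega_t<0\}$ we therefore have
$$|\omega_t|\le2\int_{N_t}G_0\,|\omega_t|\,\mu .$$
The kernel $G_0$ lies in $L^2(\mu\otimes\mu)$. If $\int_{N_t}\mu$ is small, the Hilbert–Schmidt bound forces $\int_{N_t}\mu=0$, and then $N_t$ is empty. This applies to all large $t$.

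Let $t_0\ge0$ be the least number such that $N_t$ is empty for all $t\ge t_0$, and suppose $t_0>0$. The bracket is nonnegative at $t_0$. If it vanished almost everywhere, $\lambda$ would have two parallel mirror lines and would be periodic, contrary to (2.2). Hence $\omega_{t_0}>0$, and $\int_{N_t}\mu\to0$ as $t\to t_0$. This contradicts the choice of $t_0$. Thus $t_0=0$, and the same argument applies from below. ∎

The density $\rho$ can consequently be cut into vertical segments centered on the $x$ axis. Two segments of half-lengths $b,c$ at horizontal distance $a$ interact through
$$g(a,b,c)=\mathbb E\log|a+i(b\xi+c\xi')|,$$
where $\xi,\xi'$ are independent and uniform on $(-1,1)$. The next property is akin to the (B)-inequality of Ref. [18], but has a direct proof.

**Lemma 4.** *The function $g$ increases with $a$ and is convex in $(\log a,\log b,\log c)$. It is strictly convex in every direction not parallel to $(1,1,1)$.*

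*Proof.* Monotonicity is clear. Write $D_a=a\partial_a$, and similarly $D_b$ and $D_c$. Scaling gives $(D_a+D_b+D_c)g=1$, so the rows of the Hessian $(D_iD_jg)$ sum to zero. Its quadratic form is therefore $-\sum_{i<j}(D_iD_jg)(t_i-t_j)^2$. It suffices to show that the mixed derivatives are negative. If $\phi$ is even and strictly decreasing on $[0,b]$, then
$$D_b\,\mathbb E\phi(b\xi)=\phi(b)-\frac1b\int_0^b\phi<0. \tag{3.1}$$

With $n(t)=a^2/(a^2+t^2)$ we have $D_ag=\mathbb E\,n(b\xi+c\xi')$. The even function $t\mapsto\mathbb E\,n(t+c\xi')$ has derivative $[n(t+c)-n(t-c)]/2c<0$ for $t>0$. Hence $D_bD_ag<0$, and likewise $D_cD_ag<0$.

For the remaining derivative we may assume $c\le b$. With $\varphi(t)=\frac12\log(a^2+t^2)$ we have $D_bg=\mathbb E\phi(c\xi')$, where
$$\phi(t)=\frac{\varphi(t+b)+\varphi(t-b)}2-\frac1{2b}\int_{t-b}^{t+b}\varphi .$$
For $0<t<b$ put $t_\pm=b\pm t$. Then $\varphi(t_+)-\varphi(t_-)\ge(t_+^2-t_-^2)/[2(a^2+t_+^2)]$, so
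$$\phi'(t)=\frac{\varphi'(t_+)-\varphi'(t_-)}2-\frac{\varphi(t_+)-\varphi(t_-)}{t_++t_-}\le\frac{t_-}2\Big(\frac1{a^2+t_+^2}-\frac1{a^2+t_-^2}\Big)<0 .$$
Applying (3.1) with $c$ in place of $b$ gives $D_cD_bg<0$. ∎

### A. Decomposition into segments

Let $k(x)=\int\rho(x,y)\,dy$. By (2.5), $k$ is bounded and
$$k(x')\ge c\,k(x)\quad\text{whenever $x'$ lies between $0$ and $x$}. \tag{3.2}$$
The interior of $\{k>0\}$ is thus an interval that depends only on $\lambda$ and has $0$ in its closure. The quantile function $X(u)$ of $k$ maps $(0,1)$ onto this interval. It is locally bi-Lipschitz, with $X'=1/k(X)\ge c$.

For $0<s<1$, define a height $h(u,s)$ and a half-length $L(u,s)$ by
$$\int\min\{\rho(X(u),y),h\}\,dy=s\,k(X(u)),\qquad 2L=\big|\{y:\rho(X(u),y)>h\}\big| .$$
Then $L$ is positive and nonincreasing in $s$, and almost everywhere
$$h(u,s)=\int_0^s\frac{ds'}{2X'(u)L(u,s')},\qquad \rho(X(u),y)=\int_0^1\mathbf 1_{\{|y|<L\}}\,\partial_sh\,ds. \tag{3.3}$$
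Equivalently, $\rho$ is the law of
$$W=X(u)+i\xi L(u,s),$$
where $u,s,\xi$ are independent and uniform on their intervals.

Conversely, any increasing, locally bi-Lipschitz $X$ and any positive $L$ that is nonincreasing in $s$ define a density through (3.3). For such a density,
$$(\rho\log\rho)(X(u),y)=\int_0^1\mathbf 1_{\{|y|<L\}}(1+\log h)\,\partial_sh\,ds .$$
When $\rho\le C\langle w\rangle^{-m}$, integration in $x$ and $y$ gives
$$\int\rho\log\rho=1+\mathbb E\log h. \tag{3.4}$$

### B. Uniqueness of the geometry

Let $\rho_0,\rho_1$ come from two normal solutions with the same $\delta$. For $0\le\theta\le1$, let $u_\theta\in[0,1]$ be the zero of $\bar X_\theta=(1-\theta)X_0+\theta X_1$, extended continuously to the endpoints. Define
$$X_\theta(u)=\int_{u_\theta}^u(X_0')^{1-\theta}(X_1')^\theta,\qquad L_\theta=L_0^{1-\theta}L_1^\theta ,$$
and let $h_\theta$, $W_\theta$ and $\rho_\theta$ be the associated objects.

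By the arithmetic–geometric mean inequality, $X_\theta$ lies between $0$ and $\bar X_\theta$, and $L_\theta\le(1-\theta)L_0+\theta L_1$. The monotonicity and convexity of $V$ then give
$$V(W_\theta)\le(1-\theta)V(W_0)+\theta V(W_1). \tag{3.5}$$
With $a_j=|X_j(u)-X_j(u')|$, Hölder's inequality gives
$$h_\theta\le h_0^{1-\theta}h_1^\theta,\qquad |X_\theta(u)-X_\theta(u')|\le a_0^{1-\theta}a_1^\theta. \tag{3.6}$$
For $j=0,1$ we have $h_j\le Ce^{-c(|X_j|+L_j)}$. By (3.6) the same bound holds with $\theta$ in place of $j$. Hence (3.3) yields, uniformly in $\theta$,
$$\rho_\theta\le C\langle w\rangle^{-m}. \tag{3.7}$$

Let $(u',s')$ be an independent copy of $(u,s)$, and put
$$\Gamma(\theta)=\mathbb E\,g\big(a_0^{1-\theta}a_1^\theta,\,L_\theta(u,s),\,L_\theta(u',s')\big).$$
By Lemma 4 and (3.6), $\Gamma$ is convex and $\int U_{\rho_\theta}\rho_\theta\le\Gamma(\theta)$, with equality at $\theta=0,1$. Set $\mathcal D=\Gamma(0)+\Gamma(1)-2\Gamma(\frac12)\ge0$. Combining these facts with (3.4)–(3.6), we obtain for $\theta\le\frac12$
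$$F(\rho_\theta)-F(\rho_0)\le\theta\big[F(\rho_1)-F(\rho_0)-\tfrac\beta2\mathcal D\big]. \tag{3.8}$$

**Lemma 5.** *$\mathcal E(\rho_\theta-\rho_0)=o(\theta)$ as $\theta\to0$.*

*Proof.* Let $\operatorname{dist}$ be the distance of the metric $|dw|/\langle w\rangle$. We first show that
$$\mathbb E\operatorname{dist}(W_\theta,W_0)=O(\theta). \tag{3.9}$$
The vertical displacement has length at most $\theta|\log(L_1/L_0)|$. Each $\log L_j$ is integrable, because $\log|\xi|$ and $\log|\operatorname{Im}W_j|$ are.

For the horizontal displacement, put $\ell(u)=C+|\log k_0(X_0(u))|$ with $C$ large. By (3.2) and $X_1'\ge c$,
$$X_1'/X_0'\ge e^{-\ell(u)}\quad\text{between $u_0$ and $u$}. \tag{3.10}$$
The inequality $e^t\ge1+t$ gives
$$0\le\bar X_\theta'-X_\theta'\le\theta N,\qquad N=X_1'+X_0'\log^+(X_0'/X_1').$$
The point $u_\theta$ lies between $u_0$ and $u_1$, which are either both interior or equal. Consequently
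$$|X_\theta(u)-\bar X_\theta(u)|\le\theta\Big|\int_{u_0}^{u_1}N\Big|+\theta\Big|\int_{u_0}^uN\Big|\le\theta\big(C+|X_1(u)|+|X_0(u)|\,\ell(u)\big).$$
The right side is integrable because $k_0$ and $k_1$ decay exponentially. Since $\mathbb E|\bar X_\theta-X_0|=O(\theta)$, (3.9) follows.

Now put $\nu=\rho_\theta-\rho_0$. Then
$$\mathcal E(\nu)=\mathbb E[U_\nu(W_0)-U_\nu(W_\theta)]\le\sup_w\big(\langle w\rangle|\nabla U_\nu|\big)\;\mathbb E\operatorname{dist}(W_\theta,W_0).$$
By (3.9), $\nu\to0$ weakly. Together with (3.7), this gives $\nabla U_\nu\to0$ uniformly on compact sets. Since $\int\nu=0$,
$$|w|\,|\nabla U_\nu(w)|=\Big|\int\frac{w'\nu(w')}{w-w'}d^2w'\Big|\le C\int\frac{\langle w'\rangle^{1-m}}{|w-w'|}d^2w' .$$
This bound is independent of $\theta$ and tends to zero at infinity. The supremum therefore tends to zero. ∎

By (2.7) and Lemma 5, the left side of (3.8) is at least $-o(\theta)$. Hence $F(\rho_1)-F(\rho_0)\ge\frac\beta2\mathcal D$. Exchanging the two solutions and adding gives $\mathcal D=0$.

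The strict convexity in Lemma 4 now implies that, almost everywhere,
$$\frac{L_1(u,s)}{L_0(u,s)}=\frac{L_1(u',s')}{L_0(u',s')}=\frac{a_1}{a_0}.$$
The common value is a constant $\tau$, so $W_1=\tau W_0+x_*$ for some real $x_*$. By (2.5), $\lambda(\tau w+x_*)$ is then a constant multiple of $\lambda(w)$. Comparing essential suprema shows that the multiple is $1$. Comparing the area and the barycenter of a bounded superlevel set of positive area gives $\tau=1$ and $x_*=0$. Thus $\rho_0=\rho_1$, and case (E) is proved. ∎

### C. Topological analysis

The range of $\delta$ in (E) is exact. Symmetrizing in $w$ and $w'$ gives $\int\rho\,w\cdot\nabla U=\frac12$. Integration by parts along rays from the origin then yields the Pohozaev identity
$$2-\frac\delta{2\pi}=\frac1Z\int\lambda\,\operatorname{div}(we^{-\beta U})=\frac1Z\int_0^{2\pi}\!d\vartheta\int_0^\infty r^2e^{-\beta U}\,(-d_r\lambda)>0. \tag{3.11}$$
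There is thus no normal solution with $\delta\ge4\pi$. The complete geometries generated by a density in class (E) are in one-to-one correspondence with the total curvatures $0<\delta\le2\pi$.

## IV. Solution of the Liouville Equation for a Gaussian-Type Distribution Without Symmetry

In class (G) there is no axis on which to center the segments. We show instead that every solution is a nondegenerate local minimum of $J$.

Fix a normal solution. Its density $\rho$ is smooth and positive, with Gaussian decay. In this section $\mathbb E$ denotes the average over independent points $w_1,w_2,w_3$ of law $\rho$. On the space $\mathcal H$ of real functions in $L^2(\rho)$ with mean zero, put
$$Q(f)=\mathbb Ef^2-\beta\,\mathcal E(f\rho).$$
The kernel $\log|w-w'|$ lies in $L^2(\rho\otimes\rho)$, so the second term is a compact quadratic form.

We regard a vector field $v\in C_c^\infty$ as a complex function. Write $w_{ij}=w_i-w_j$, and define
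$$f_v=-\frac{\operatorname{div}(\rho v)}\rho,\qquad d_{ij}=\frac{v(w_i)-v(w_j)}{w_{ij}},$$
$$M(w)=\int\frac{v(w)-v(w')}{w-w'}\rho(w')\,d^2w',\qquad Dv=\partial_wv-\frac\beta4M .$$

**Lemma 6.** *For every $v\in C_c^\infty$,*
$$Q(f_v)=2\mathbb E|\partial_{\bar w}v|^2+2\mathbb E\operatorname{Re}\big[(Dv)^2\big]+\mathbb E\,\nabla^2V(v,v)+\frac\beta8\mathbb E\Big[\big(\nabla V(w_1)-\nabla V(w_2)\big)\cdot\big(w_{12}d_{12}^2\big)\Big]. \tag{4.1}$$
*Consequently, with $\kappa_*=\kappa-\beta\Lambda/4>0$,*
$$Q(f_v)\ge\kappa_*\,\mathbb E|v|^2-2\,\mathbb E(\operatorname{Im}Dv)^2. \tag{4.2}$$

*Proof.* Let $\rho_t$ be the image of $\rho$ under $w\mapsto w+tv$. By (2.7), $F(\rho_t)-F(\rho)=\frac{t^2}2Q(f_v)+o(t^2)$. On the other hand, up to a constant,
$$F(\rho_t)=-\mathbb E\log\det(I+t\nabla v)+\mathbb EV(w+tv)+\frac\beta2\mathbb E\log|1+td_{12}| .$$
Comparing second derivatives gives
$$Q(f_v)=2\mathbb E|\partial_{\bar w}v|^2+2\mathbb E\operatorname{Re}\big[(\partial_wv)^2\big]+\mathbb E\,\nabla^2V(v,v)-\frac\beta2\mathbb E\operatorname{Re}d_{12}^2. \tag{4.3}$$

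To remove the last term, we test the field equation against the bounded Lipschitz field
$$\alpha(w)=\frac\beta4\int\frac{(v(w)-v(w'))^2}{w-w'}\rho(w')\,d^2w' .$$
Since $\nabla\rho=-\rho\nabla(V+\beta U)$, integration by parts and symmetrization give
$$0=-\mathbb E\operatorname{div}\alpha+\mathbb E\,\nabla V\cdot\alpha+\frac\beta2\mathbb E\operatorname{Re}\frac{\alpha(w_1)-\alpha(w_2)}{w_{12}}. \tag{4.4}$$
From $\operatorname{div}\alpha=2\operatorname{Re}\partial_w\alpha$ we find
$$\mathbb E\operatorname{div}\alpha=\beta\,\mathbb E\operatorname{Re}(M\,\partial_wv)-\frac\beta2\mathbb E\operatorname{Re}d_{12}^2 .$$
Next, the relations $w_{12}=w_{13}-w_{23}$ and $w_{12}d_{12}=w_{13}d_{13}-w_{23}d_{23}$ imply
$$\frac{w_{13}d_{13}^2-w_{23}d_{23}^2}{w_{12}}=d_{12}d_{13}+d_{12}d_{23}-d_{13}d_{23}.$$
Each product on the right has average $\mathbb EM^2$. The last term of (4.4) therefore equals $\frac{\beta^2}8\mathbb E\operatorname{Re}M^2$.

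Now add (4.4) to (4.3). The two terms $\mp\frac\beta2\mathbb E\operatorname{Re}d_{12}^2$ cancel, and the terms in $\partial_wv$ and $M$ complete the square $(Dv)^2$. Symmetrizing $\mathbb E\,\nabla V\cdot\alpha$ gives (4.1).

Finally, $\nabla V$ is $\Lambda$-Lipschitz, so the last term of (4.1) is at least
$$-\frac{\beta\Lambda}8\mathbb E|v(w_1)-v(w_2)|^2\ge-\frac{\beta\Lambda}4\mathbb E|v|^2 .$$
This proves (4.2). ∎

The negative term in (4.2) can be removed by a change of gauge. For real $\psi\in C_c^\infty$, the field $v^\psi=i\rho^{-1}\partial_{\bar w}\psi$ satisfies $\operatorname{div}(\rho v^\psi)=0$. Adding it to $v$ does not change $f_v$.

**Lemma 7.** *The functions $\operatorname{Im}Dv^\psi$ are dense in the real space $L^2(\rho)$.*

*Proof.* For $v=v^\psi$, the Cauchy–Pompeiu formula gives $M=2v^\psi\partial_wU-i\pi\psi$. With $\sigma=\rho e^{\beta U/2}$ it follows that
$$4\rho\operatorname{Im}Dv^\psi=\sigma\operatorname{div}(\sigma^{-1}\nabla\psi)+\pi\beta\rho\,\psi .$$
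Suppose that $\chi\in L^2(\rho)$ is orthogonal to all these functions. Then
$$\operatorname{div}\big(\sigma^{-1}\nabla(\sigma\chi)\big)+\pi\beta\rho\chi=0$$
as distributions, so $\chi$ is smooth. Since $\Delta\log\sigma=-\Delta V-\pi\beta\rho$, this equation reduces to
$$\operatorname{div}(\sigma\nabla\chi)=\sigma\,(\Delta V)\,\chi .$$
Multiply by $\chi\eta^2$, where the cutoff $\eta$ equals $1$ for $|w|\le R$, vanishes for $|w|\ge2R$, and has $|\nabla\eta|\le C/R$. Integration by parts and Lemma 1 give
$$2\kappa\int\sigma\chi^2\eta^2\le\int\sigma\chi^2|\nabla\eta|^2\le CR^{\beta/2-2}\,\mathbb E\chi^2 .$$
Since $\beta<4$, letting $R\to\infty$ gives $\chi=0$. ∎

We can now prove case (G). For real $\phi\in C_c^\infty$,
$$(\mathbb Ef_v\phi)^2=(\mathbb E\,v\cdot\nabla\phi)^2\le\mathbb E|v|^2\;\mathbb E|\nabla\phi|^2 .$$
Apply this inequality and (4.2) to $v+v^\psi$. By Lemma 7, $\mathbb E(\operatorname{Im}D(v+v^\psi))^2$ can be made arbitrarily small. For $f=f_v$ we obtain
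$$Q(f)\,\mathbb E|\nabla\phi|^2\ge\kappa_*(\mathbb Ef\phi)^2. \tag{4.5}$$
A function orthogonal to every $f_v$ has zero gradient, so the $f_v$ are dense in $\mathcal H$. Thus (4.5) holds on all of $\mathcal H$, and $Q(f)>0$ for $f\ne0$. By compactness there is $\tau<1$ such that $\beta\mathcal E(f\rho)\le\tau\,\mathbb Ef^2$ on $\mathcal H$.

Take $\phi$ smooth on $S^2$ and put $f=\phi-\mathbb E\phi$. Then
$$\mathbb Ef^2=-\frac1{2\pi}\int\nabla\phi\cdot\nabla U_{f\rho}\le\Big(\frac{\mathcal E(f\rho)}{2\pi}\int|\nabla\phi|^2\Big)^{1/2}.$$
Hence $\operatorname{Var}_\rho\phi\le\frac{\tau}{2\pi\beta}\int|\nabla\phi|^2$. By (2.6), every critical point of $J$ is a nondegenerate local minimum, and in particular is isolated.

Hofer's form of the mountain pass theorem [19] states that a $C^1$ functional with the Palais–Smale property, isolated critical points and two strict local minima has a critical point that is not a local minimum. So $J$ has only one critical point, and case (G) is proved. ∎

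### A. Topological analysis for a cluster of Gaussian defects

If $\Lambda<2\kappa$, case (G) classifies all complete geometries: there is exactly one for each $0<\delta\le2\pi$.

As an example, take any probability distribution $\nu$ of disclinations in a disc of radius $R$. Smear each of them with the Gaussian profile of Ref. [3]:
$$\lambda(w)=\lambda_0\int e^{-|w-w'|^2/r_0^2}\,d\nu(w').$$
Then $\nabla^2V=2r_0^{-2}I-4r_0^{-4}\mathsf C(w)$, where $\mathsf C(w)$ is the covariance matrix of a probability measure on that disc. Since $0\le\mathsf C\le R^2I$, the geometry is unique whenever
$$0<\delta<4\pi\big(1-2R^2/r_0^2\big).$$
For $R<r_0/2$ this covers every complete geometry, whatever the arrangement of the defects.

### B. Exact metrics for the circular profiles

Let $\lambda=\lambda_0e^{-(r/r_0)^n}$, with $n=1$ or $2$. By case (E), every normal solution is circular. We use as radial variable
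$$t=\sqrt{-r\,\Omega'(r)},$$
so that $2\pi t^2$ is the curvature enclosed by the circle of radius $r$.

Put $\varrho=r/r_0$ and $P=r\,d(t^2)/dr=r^2\lambda e^{2\Omega}$. Logarithmic differentiation gives $dP/d(t^2)=2-2t^2-n\varrho^n$. Hence $P=2t^2(1-A)$, where
$$A(t)=\frac{t^2}2+\frac n{t^2}\int_0^t\varrho(t')^n\,t'\,dt',\qquad (1-A)\,t\,\frac{d\varrho}{dt}=\varrho .$$
The metric becomes
$$ds^2=\frac{2e^{\varrho^n}}{\lambda_0}\Big[\frac{dt^2}{1-A}+t^2(1-A)\,d\vartheta^2\Big]+dz^2. \tag{4.6}$$
Writing $\varrho=\sum_{j\ge1}\varrho_jt^j$ and $A=\sum_{j\ge1}A_jt^j$, we obtain the recursion
$$(j-1)\varrho_j=\sum_{i=1}^{j-1}i\,\varrho_iA_{j-i},\qquad A_j=\tfrac12\mathbf 1_{\{j=2\}}+\frac n{j+2}\,[t^j]\varrho^n. \tag{4.7}$$
It starts from $\varrho_1=b$, where $b^2=2e^{-2\Omega(0)}/(\lambda_0r_0^2)$. The first terms are
$$\varrho=bt+\tfrac14b(1+b^2)\,t^3+\cdots\qquad(n=2),$$
$$\varrho=bt+\tfrac13b^2t^2+\big(\tfrac14b+\tfrac{11}{72}b^3\big)t^3+\cdots\qquad(n=1).$$

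These series converge on the entire plane. Indeed, the radial equation is equivalent to
$$\Omega(r)=\Omega(0)+r^2\int_0^1(\lambda e^{2\Omega})(rs)\,s\log s\,ds ,$$
whose right side is a contraction on a ball of holomorphic functions on a small disc. So $\Omega$ is analytic in $r$ at $0$, and it is analytic for $r>0$ as a solution of an analytic differential equation. Since $dt/dr>0$ on $[0,\infty)$, the function $\varrho(t)$ is analytic on $[0,\sqrt{\delta/2\pi})$, and it diverges at the right endpoint. By (4.7) its Taylor coefficients are nonnegative. Pringsheim's theorem then shows that the radius of convergence is exactly $\sqrt{\delta/2\pi}$.

## V. Defects with Curvature Density Decaying as a Power of the Distance

Class (P) contains the regularized anisotropic power laws
$$\lambda=\lambda_0\big(1+x^2/r_1^2+y^2/r_2^2\big)^{-p/2}, \tag{5.1}$$
for any aspect ratio $r_1/r_2$. These densities are not log-concave.

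The proof of Lemma 3 applies to both axes, so every normal solution is even in $x$ and in $y$. We repeat the argument of Section III, now with $u_\theta=\frac12$. The convexity of $V$ and the exponential decay were used there only to prove (3.5), (3.7) and (3.9). It remains to establish these three estimates.

First, Hölder's inequality gives $|X_\theta|\le|X_0|^{1-\theta}|X_1|^\theta$. The monotonicity of $V$ and the convexity of $V(e^s,e^t)$ then imply (3.5).

Second, (2.5) gives $h_j\le C(1+|X_j|+L_j)^{-m}$ for $j=0,1$, while
$$1+|X_\theta|+L_\theta\le(1+|X_0|+L_0)^{1-\theta}(1+|X_1|+L_1)^\theta .$$
Together with (3.6) and (3.3), this proves (3.7).

Third, the vertical displacement is estimated as before. The horizontal displacement has length at most $|\log(X_\theta/X_0)|$, and (3.10) gives
$$e^{-\theta\ell}\le X_\theta/X_0\le(X_1/X_0)^\theta .$$
Since $k_j\le C(1+|x|)^{1-m}$ with $m>2$, the functions $\ell$ and $\log|X_j|$ are integrable. This proves (3.9) and completes the proof of the Theorem. ∎

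**Remark on the admissible deficit angles.** For (5.1) the range in (P) is exact. Any normal solution has $p+\beta>2$, because $\mu\ge c\langle w\rangle^{-p-\beta}$ and $\mu$ is integrable. Since $0<-r\partial_r\lambda<p\lambda$ for $r>0$, identity (3.11) gives $0<2-\delta/2\pi<p$. The regularized versions of the two power laws of Ref. [3] therefore behave differently. For $p=2$ there is exactly one complete geometry for each $0<\delta\le2\pi$. For $p=1$ there is none.

## VI. Conclusion

We have shown that, in the full nonlinear theory, the density and the total curvature determine the geometry for three classes of non-circular defect distributions. For the exponential class, which needs only one mirror line, and for the anisotropic power laws (5.1), the result covers the whole range of existence. For the Gaussian class it needs no symmetry, and it covers all complete geometries when $\Lambda<2\kappa$. The circular Gaussian and exponential metrics are given explicitly by (4.6) and (4.7).

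We do not claim that the threshold $4\pi\kappa/\Lambda$ is optimal when $\kappa<\Lambda$. We have also not settled whether every log-concave density, with no symmetry and no bound on the Hessian, gives a unique geometry. The natural starting point for that question is identity (4.1), whose last term is the only obstacle to positivity for uniformly convex $V$.
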